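# A short proof of the ruled residue theorem for hyperelliptic function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta and Mishra proved that a valuation on a field $E$ has only finitely many extensions to $E(X,\sqrt f)$ whose residue field extension is transcendental and not ruled, provided that the residue characteristic is $0$ or exceeds $\deg f$. We give a short proof from textbook valuation theory, valid in every residue characteristic other than $2$. A brief further argument gives the sharp bound $\lfloor(\deg f)/2\rfloor$.

## 1. Introduction

Let $v$ be a valuation on a field $E$, with arbitrary value group $vE$ and residue field $Ev$. Valuations with the same valuation ring are identified. A field extension is *ruled* if it is a rational function field in one variable over a finite extension of the base field. Let $F/E$ be a function field in one variable. We call an extension $w$ of $v$ to $F$ *non-ruled* if $Fw/Ev$ is transcendental and not ruled.

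### Previous results

- If $F/E$ is ruled, there is no non-ruled extension. This is Ohm's Ruled Residue Theorem [O], which extends work of Nagata [N].
- If $v$ is complete and discrete, there are finitely many, by Becher, Grimm and Van Geel [BGV].
- Becher and Grimm [BGr] proved the bound $\mathfrak g+1$, where $\mathfrak g$ is the genus, when $vE=\mathbb Z$, the field $Ev$ is perfect and $E$ is algebraically closed in $F$. They expect this bound to hold for arbitrary valuations.
- For arbitrary value groups, there is at most one non-ruled extension for conics if $v(2)=0$ (Becher and Gupta [BGu]), and for elliptic curves if $v(6)=0$ (Becher, Gupta and Mishra [BGM]). Dutta [D] studied certain curves of prime degree.
- Gupta and Mishra [GM] proved finiteness for arbitrary value groups when $F=E(X,\sqrt f)$, with $f$ square-free of degree $n\ge2$, and $\operatorname{char}Ev$ is $0$ or greater than $n$.

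### What is new

**Theorem A.** *Assume $\operatorname{char}Ev\neq2$. Let $f\in E[X]$ be a nonzero polynomial of degree $n$. Then $v$ has only finitely many non-ruled extensions to $F=E(X,\sqrt f)$.*

This contains the main theorem of [GM], whose hypotheses exclude residue characteristic $2$.

Our main contribution is the proof. The proof in [GM] is an induction on multiplicities of roots of residue polynomials. It tracks valuations through successive extensions of the base field, and it relies on Ohm's theorem and on lemmas from [BGu] and [BGM]. We replace it by one observation. A residually transcendental extension corresponds to a disc in the algebraic closure of $E$, and

> a non-ruled extension is determined by the set of roots of $f$ in its disc, together with the least degree over $E$ of a point of that disc.

Sections 2 and 3 contain the complete proof. None of the results listed above is used, and Ohm's theorem is reproved on the way.

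Section 4, which is not needed for Theorem A, proves more.

**Theorem B.** *In Theorem A there are at most $\lfloor n/2\rfloor$ non-ruled extensions. For every $n$, this number is attained by a square-free $f$ over $E=\mathbb R((\pi))$.*

For square-free nonconstant $f$ the genus is $\lfloor(n-1)/2\rfloor$. So Theorem B confirms the expectation of Becher and Grimm for these fields when $v(2)=0$.

**Credit for the methods.** Section 2 is a self-contained account of the *minimal pairs* of Alexandru, Popescu and Zaharescu [APZ]. The expansions used there go back to MacLane [M]. Dutta [D] has applied minimal pairs to non-ruled extensions. Lemma 3 is a standard computation, and versions of it appear in [BGu] and [BGM]. Sorting discs by the roots they contain is the idea behind cluster pictures [DDMM].

### Standard facts

A *unit* is an element of value $0$, and a bar denotes the residue. The proof of Theorem A uses only the following facts [EP, Chapters 2 and 3].

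**(V1)** A valuation on a field $M$ extends to every algebraic extension $N$. For each extension $w$, the extension $Nw/Mw$ is algebraic and $wN/wM$ is torsion. If $N/M$ is normal, all extensions are conjugate under $\operatorname{Aut}(N/M)$. If $N$ is algebraically closed, then so is $Nw$, and $wN$ is divisible.

**(V2)** If $N/M$ is finite, the distinct extensions $w_i$ satisfy $\sum_i [w_iN:w_iM]\,[Nw_i:Mw_i]\le[N:M]$.

**(V3)** If $z$ is a unit whose residue is transcendental over $Mw$, then $w(\sum c_iz^i)=\min_i w(c_i)$ for all $c_i\in M$.

## 2. Discs

Put $K=E(X)$. Let $\Omega\supseteq F$ be an algebraic closure of $K$, and let $C$ be the algebraic closure of $E$ in $\Omega$. Fix an extension of $v$ to $C$, again written $v$. Its residue field $k$ is algebraically closed. Call a valuation $w$ on $\Omega$ *admissible* if $w|_C=v$ and $\Omega w\ne k$.

Fix an admissible $w$. For $x,y\in\Omega^\times$ write
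$$x\sim y\quad\text{if}\quad w(x-y)>w(y),$$
that is, if $x/y$ has residue $1$. This is an equivalence relation compatible with products and quotients. Call two subfields of $\Omega$ *similar* if every nonzero element of either is equivalent to an element of the other. Similar fields have the same value group and the same residue field.

### The disc of $w$

Take a unit $z\in\Omega$ with $\bar z\notin k$. By (V3), $wC(z)=vC$. This group is divisible and $\Omega/C(z)$ is algebraic, so $w\Omega=vC$. Thus each $X-\alpha$ with $\alpha\in C$ is a constant multiple of a unit $u_\alpha$. The $u_\alpha$ and the units of $C$ generate the group of units of $C(X)$. Since $C(X)w\neq k$ by (V1), some $u_a=(X-a)/b$ has a residue $t\notin k$. Put
$$\gamma=v(b),\qquad D=\{\alpha\in C: v(\alpha-a)\ge\gamma\}.$$
Writing $X-\alpha=(X-a)-(\alpha-a)$, we see that
$$\overline{(X-\alpha)/b}=t-\overline{(\alpha-a)/b}\quad\text{if }\alpha\in D,\qquad\quad X-\alpha\sim a-\alpha\quad\text{if }\alpha\notin D.\tag{1}$$
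In particular,
$$w(X-\alpha)=\min\{\gamma,\,v(\alpha-a)\}\qquad(\alpha\in C).\tag{2}$$

So $\gamma$ is the maximum of $w(X-\alpha)$, and $D$ is the set where it is attained. Both depend only on $w$. Conversely, by (2), $a$ and $\gamma$ determine $w$ on $C(X)$.

By (1), any point of $D$ can serve as $a$. **From now on, $a$ is any point of $D$ of least degree $d$ over $E$.** Let $\phi\in E[X]$ be its minimal polynomial, and put $L=E(a)$.

For nonzero $h\in C[X]$, choose $c\in C$ with $v(c)=w(h)$ and put $\tilde h=\overline{h/c}$. This is well defined up to a factor in $k^\times$. By (1),
$$\tilde h=\text{const}\cdot\prod_{\alpha}\bigl(t-\overline{(\alpha-a)/b}\bigr)\in k[t],\tag{3}$$
where $\alpha$ runs over the roots of $h$ in $D$, with multiplicity. In particular, $\tilde\phi$ is a nonconstant polynomial and $\tilde\phi(0)=0$. Since $\tilde\phi$ is transcendental over $k$, (V3) gives
$$w\Bigl(\sum c_i\phi^i\Bigr)=\min_i w(c_i\phi^i)\qquad(c_i\in C).\tag{4}$$

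**Lemma 1.** *Every nonzero element of $E[X]$ is equivalent to an element of $L[\phi]$, and conversely. Hence $K$ and $L(\phi)$ are similar.*

*Proof.* Expand $h\in E[X]$ as $\sum h_i\phi^i$ with $h_i\in E[X]$ of degree less than $d$, and put $h^*=\sum h_i(a)\phi^i$. The map $h\mapsto h^*$ is an additive bijection $E[X]\to L[\phi]$.

By the minimality of $d$, a nonzero $h_i$ has no root in $D$. So $h_i\sim h_i(a)$ by (1). For each such $i$, it follows from (4) that
$$w\bigl((h_i-h_i(a))\phi^i\bigr)>w\bigl(h_i(a)\phi^i\bigr)\ge w(h^*).$$
Summing over $i$ gives $h\sim h^*$ whenever $h\neq0$. ∎

**Corollary 2 (Ohm).** *If $E'\subseteq C$ is finite over $E$ and $y\in\Omega\setminus C$, then $E'(y)w/Ev$ is ruled.*

*Proof.* Replacing $(E,X)$ by $(E',y)$ changes neither $C$ nor $\Omega$, and $E'v/Ev$ is finite. So it suffices to treat $Kw$, which equals $L(\phi)w$ by Lemma 1.

Let $e\geq1$ be the order of $w(\phi)$ modulo $vL$. Choose $\lambda\in L$ such that $z=\phi^e/\lambda$ is a unit. Then $\bar z$ is a nonzero constant times $\tilde\phi^{\,e}$, so it is transcendental over $k$.

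Write a unit of $L(\phi)$ as a quotient of two elements of $L[\phi]$, and divide both by a term of least value in the denominator. By (4), both become units that are sums of terms $c\phi^i$ of value $\ge0$, with $c\in L$ and $i\in\mathbb Z$. A term of value $0$ has $e\mid i$, so it is a unit of $L$ times a power of $z$. Hence $L(\phi)w=(Lv)(\bar z)$, and $Lv/Ev$ is finite. ∎

## 3. Proof of Theorem A

The next lemma is the only place where $\operatorname{char}Ev\ne2$ is needed.

**Lemma 3.** *Let $M,M'$ be similar subfields of $\Omega$, and let $g\in M^\times$ and $g'\in M'^\times$ satisfy $g\sim g'$. Then $M(\sqrt g)w=M'(\sqrt{g'})w$.*

*Proof.* Put $y=\sqrt g$. We claim that
$$M(y)w=\begin{cases}Mw&\text{if }w(y)\notin wM,\\ (Mw)\bigl(\overline{y/h}\bigr)&\text{if }w(y)=w(h)\text{ with }h\in M.\end{cases}\tag{5}$$
The first case follows from (V2). In the second we may replace $y$ by $y/h$ and assume $h=1$. The claim is trivial if $y\in M$, and it follows from (V2) if $\bar y\notin Mw$. Otherwise $y\notin M$ and $\bar y=\bar c$ for a unit $c\in M$. Then $y-c$ has residue $0$, while its conjugate $-y-c$ has residue $-2\bar c\ne0$. So $w|_M$ has two extensions to $M(y)$, and (V2) gives $M(y)w=Mw$. This proves (5).

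Now apply (5) also to $M'$ and $y'=\sqrt{g'}$, choosing $h'\in M'$ with $h'\sim h$ in the second case. The two results agree, because $\overline{y'/h'}=\pm\overline{y/h}$. ∎

Call an admissible $w$ *bad for $f$* if $K(\sqrt f)w/Ev$ is not ruled.

**Lemma 4.** *Let $w$ be bad for $f$, and let $a$ be any point of least degree in $D$. Then:*

1. *$\tilde f=P(\tilde\phi)$ for some $P\in k[T]$ that has degree at least $2$ and is not a monomial;*
2. *$f$ has a root $\alpha$ with $v(\alpha-a)=\gamma$.*

*Proof.* By Lemma 1, $f\sim g$ for some $g=\sum_{i\in I}c_i\phi^i$ with $c_i\in L^\times$. By (4), we may drop the terms of non-minimal value and assume that every term has value $w(f)$. Dividing by a constant and taking residues gives $\tilde f=P(\tilde\phi)$, where the exponents occurring in $P$ are exactly those in $I$.

Suppose that $P$ is a monomial or has degree at most $1$. Then $L(\phi,\sqrt g)$ has one of the forms
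$$L(\sqrt c\,)(\phi)\qquad\text{or}\qquad L\bigl(\sqrt{c\phi+c'}\bigr)\qquad(c\in L^\times,\ c'\in L).$$
Its residue field is ruled by Corollary 2, and it equals $K(\sqrt f)w$ by Lemmas 1 and 3. This contradiction proves part 1.

As $P$ is not a monomial, it has a root $\tau\in k^\times$. Choose $\xi\in k$ with $\tilde\phi(\xi)=\tau$. Then $\tilde f(\xi)=0$, and $\xi\ne0$ because $\tilde\phi(0)=0$. By (3), $f$ has a root $\alpha$ with $\overline{(\alpha-a)/b}=\xi\neq0$. This proves part 2. ∎

**Proof of Theorem A.** Let $u$ be a non-ruled extension of $v$ to $F$. Extend $u|_K$ to a valuation $w$ on $\Omega$. Every $E$-automorphism of $C$ extends to a $K$-automorphism of $\Omega$, so by (V1) we can arrange that $w|_C=v$. Then $w$ is admissible.

By Corollary 2, $Ku=Kw$ is ruled over $Ev$, so $Fu\neq Ku$. By (V2), $u$ is the only extension of $u|_K$ to $F$. Hence $u=w|_F$, the valuation $w$ is bad, and $u$ is determined by $w|_K$. It therefore suffices to count the restrictions to $K$ of bad valuations.

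Let $R\subset C$ be the set of roots of $f$. To each bad $w$ attach the pair
$$(R\cap D,\ d).$$
By Lemma 4, $R\cap D$ is nonempty, so $d\le n$. Thus only finitely many pairs occur.

Suppose that two bad valuations $w,w'$, with data $(D,\gamma)$ and $(D',\gamma')$, have the same pair. We may assume $\gamma'\ge\gamma$. The discs share a root, so $D'\subseteq D$. Choose $a\in D'$ of degree $d$. It has least degree in $D$ as well, so Lemma 4 gives $\alpha\in R$ with $v(\alpha-a)=\gamma$. Then $\alpha\in R\cap D=R\cap D'$, and therefore
$$\gamma=v(\alpha-a)\ge\gamma'.$$
Hence $\gamma=\gamma'$, and $w=w'$ on $K$ by (2). ∎

## 4. The sharp bound

To prove Theorem B, we remove a smallest bad disc and lower the degree of $f$ by at least $2$, keeping the other bad valuations bad.

### Reduction to a henselian base

We need one more textbook fact [EP, §5.2]. The henselization $M^h\subseteq\Omega$ of a subfield $(M,w)$ has the same residue field as $M$, and it contains the henselization of every subfield of $M$.

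Let $E^h\subseteq C$ be the henselization of $E$. For admissible $w$ we have $F\subseteq FE^h\subseteq F^h$, so $(FE^h)w=Fw$. Replacing $E$ by $E^h$ therefore preserves the set of bad valuations. Valuations that differ on $E(X)$ still differ on $E^h(X)$.

So we may assume that $E$ is henselian. Then $v\circ\sigma=v$ for all $\sigma\in G=\operatorname{Aut}(C/E)$.

### The upper bound

By the first two paragraphs of the proof of Theorem A, it suffices to prove the following.

**Claim.** *If $w_1,\dots,w_s$ are bad for a nonzero $f\in E[X]$ and are pairwise distinct on $K$, then $\deg f\ge2s$.*

*Proof.* We use induction on $s$, the case $s=0$ being trivial. Let $(D_i,\gamma_i)$ be the data of $w_i$, numbered so that $\gamma_s$ is largest. Use the notation $D,\gamma,d,\phi,P$ for $w=w_s$, and write $\sim_i$ for equivalence with respect to $w_i$. The sets $\sigma D$ with $\sigma\in G$ are discs with the same $\gamma$, so any two are equal or disjoint.

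We first show that
$$X-\alpha\sim_i X-\beta\qquad\text{for } i<s,\ \ \sigma\in G,\ \ \alpha,\beta\in\sigma D.\tag{6}$$
Since $v(\alpha-\beta)\ge\gamma$, it is enough to show that $w_i(X-\alpha)<\gamma$. Otherwise $\gamma\le w_i(X-\alpha)\le\gamma_i\le\gamma$, so $\gamma_i=\gamma$ and $\alpha\in D_i$. Then (2), applied with the centres $\alpha\in D_i$ and $\sigma^{-1}\alpha\in D$, gives
$$w_i(X-\sigma c)=w(X-c)\qquad\text{for all }c\in C.$$
Since $\sigma$ permutes the roots of every polynomial over $E$, preserving multiplicities, we get $w_i=w$ on $K$. This contradiction proves (6).

By Lemma 4, $\nu=\deg P$ is at least $2$ and $\deg\tilde f=\nu\deg\tilde\phi$. By (3), $f$ and $\phi^\nu$ thus have the same number of roots in $D$, counted with multiplicity. Both have coefficients in $E$, so the same holds in every $\sigma D$.

Write $f=f_0f_1$ in $E[X]$, where $f_0$ is the product, with multiplicity, of the monic irreducible factors of $f$ that have a root in $D$. The roots of $f_0$ are exactly the roots of $f$ in $\bigcup_\sigma\sigma D$. This union also contains all roots of $\phi$. We can therefore pair the roots of $f_0$ with those of $\phi^\nu$ so that each pair lies in one disc $\sigma D$. Hence $\deg f_0=\nu d$, and (6) gives
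$$f\sim_i\phi^\nu f_1\qquad(i<s).$$

By Lemma 3 with $M=M'=K$, the valuations $w_1,\dots,w_{s-1}$ are bad for $\phi^\nu f_1$. They are then bad for $\phi^{\nu-2}f_1$, whose square root generates the same field over $K$. This polynomial has degree $\deg f-2d$. By induction, $\deg f-2d\ge2(s-1)$, so $\deg f\ge2s$. ∎

### Sharpness

For even $n$, the following example is, up to scaling, due to Manzano-Flores, and in genus one to Becher and Van Geel; see the introduction of [BGr].

Let $E=\mathbb R((\pi))$ with the $\pi$-adic valuation. Put $m=\lfloor n/2\rfloor$ and
$$f=-(1+X)^{n-2m}\prod_{i=1}^m(X^2+\pi^{2i}).$$
This polynomial is square-free of degree $n$.

For $1\le j\le m$, extend to $\Omega$ the Gauss valuation $w_j$ of $C(X)$ for which $X/\pi^j$ is a unit with transcendental residue $t$. The $w_j$ are admissible and pairwise distinct on $K$, and $Kw_j=\mathbb R(t)$. With respect to $w_j$ we have
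$$1+X\sim1,\qquad X^2+\pi^{2i}\sim\pi^{2i}\quad(i<j),\qquad X^2+\pi^{2i}\sim X^2\quad(i>j).$$
So $f$ is equivalent to $-(1+(X/\pi^j)^2)$ times a square in $K$. By (5),
$$Fw_j=\mathbb R(t)\bigl(\sqrt{-1-t^2}\bigr).$$
In this field, $-1$ is a sum of two squares but is not a square. It is therefore not a rational function field over $\mathbb R$ or over $\mathbb C$. This gives $m$ non-ruled extensions and completes the proof of Theorem B. ∎
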